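\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\il}{\int_0^\ell}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title{Global solvability and nonuniqueness for a temperature-dependent piezoelectric rod}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krej\v{c}\'{\i} and Monteiro proposed a model for a piezoelectric rod with temperature-dependent Preisach hysteresis. They proved existence of solutions when both viscosity and couple stress are present, the heat capacity grows at least like $\theta^{1/3}$, and the Preisach density depends weakly on the temperature $\theta$. We show that either viscosity or couple stress suffices, while existence can fail if both are absent. The growth and smallness conditions are replaced by a positive lower bound for the heat capacity at constant strain, and the temperature is strictly positive for positive times. We also show that solutions need not be unique, even under the original assumptions, with a smooth density, smooth initial data and no external sources.
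\end{abstract}

\noindent 2020 AMS Classification: 34C55, 35A01, 35A02, 74F05, 74F15

\section*{Introduction}

Piezoelectric actuators and energy harvesters work under cyclic loading. In each cycle hysteresis turns some energy into heat, and the heat modifies the hysteresis loops. A description of such devices therefore has to couple the equation of motion with an energy balance in which hysteresis appears under the time derivative.

The model considered here originates in the work of Davino, Krej\v{c}\'{\i} and Visone \cite{dkv} on magnetostriction. Kaltenbacher and Krej\v{c}\'{\i} \cite{kk} adapted it to piezoelectricity and proved existence and uniqueness for an isothermal beam. Krej\v{c}\'{\i} and Monteiro \cite{km} let the Preisach density depend on temperature and obtained a global solution with $\theta\ge0$. To our knowledge, \cite[Theorem 2.3]{km} is the only existence result for their system. It requires a viscosity $\nu>0$, a couple stress coefficient $\gamma>0$, a heat capacity $C_V(\theta)\ge c_0(1+\theta^{1/3})$, and a list of decay and smallness conditions on the density. Uniqueness is not addressed there.

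Without hysteresis, the cases $\gamma=0$ and $\nu=0$ go back to Dafermos and Hsiao \cite{dh} and to Sprekels and Zheng \cite{sz}. The recent thermo-piezoelectric models in \cite{clw,fkm} have no hysteresis either. Krej\v{c}\'{\i} and Sprekels \cite{ks1,ks2} treated temperature-dependent Prandtl--Ishlinskii operators, and proved uniqueness in the viscous case. In their setting the strain is the input of the memory, whereas in \cite{km} the input is defined implicitly and responds to the temperature as well.

We prove global existence for all $\nu,\gamma\ge0$ with $\nu+\gamma>0$. The heat capacity $C_V$ may be constant, and smallness is replaced by uniform parabolicity of the energy balance. We then show that the statement fails for $\nu=\gamma=0$, and that uniqueness cannot be added to it. The cause of nonuniqueness is a feedback: a rise of temperature moves the memory, and the moving memory produces heat.

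We rely on the inversion theorem of \cite{km1} and on several classical devices, namely the transformation of Andrews \cite{an}, the entropy estimate of one-dimensional thermoviscoelasticity, and a logarithmic estimate of Nash--Moser type. The geometry of the counterexample resembles the parabolic Cantor sets of caloric potential theory, see for instance \cite{mpt}.

Section \ref{mod} recalls the model. Section \ref{pde} contains the hypotheses and the two theorems, which are proved in Sections \ref{exi} and \ref{non}. The inversion theorem and some linear theory are collected in Section \ref{aux}.

\section{The model}\label{mod}

Let $\rho,c,\kappa,\mu>0$, $\nu,\gamma\ge0$ and $e,\beta,\theta_c\in\R$ be constants. For $q\in W^{1,1}(t_1,t_2)$ and $r>0$, the output $\xi_r$ of the \emph{play operator} is defined by
\begin{gather*}
|q-\xi_r|\le r,\qquad \dot\xi_r(q-\xi_r-z)\ge0\ \text{ a.e.\ for all }|z|\le r,\\
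\xi_r(t_1)=\max\{q(t_1)-r,\min\{0,q(t_1)+r\}\}.
\end{gather*}
The play extends to continuous inputs and is nonexpansive in the sup-norm. The memory curve $r\mapsto\xi_r(t)$, with $\xi_0=q$, is $1$-Lipschitz, and $|\xi_r(t)|\le(\sup_{s\le t}|q(s)|-r)^+$; see \cite{km1}. The polarization and the Preisach potential are
\begin{equation}\label{PV}
P=\int_0^\infty\!\!\int_0^{\xi_r}\psi(\theta,r,v)\dd v\dd r,\qquad
V=\int_0^\infty\!\!\int_0^{\xi_r}v\,\psi(\theta,r,v)\dd v\dd r\ge0 .
\end{equation}
A subscript $\theta$ on $P$ or $V$ means that only the density $\psi\ge0$ is differentiated. A subscript $t$ always denotes the total time derivative. We put $G=qP_\theta-V_\theta$ and $G_\theta=qP_{\theta\theta}-V_{\theta\theta}$.

As in \cite{km}, the dielectric displacement vanishes. The input $q$ is then determined by the strain $\eps$ and the temperature $\theta$ through
\begin{equation}\label{q}
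q+A(\eps)P=B(\eps),\qquad A=\frac{1+\kappa\alpha}{\kappa f},\qquad B=-\frac{e\eps}{\kappa f},
\end{equation}
where $f(\eps)$ and $\alpha(\eps)$ are given functions. A \emph{process} is a continuous path $(\eps,\theta)$ in $\R\times[0,\infty)$, and a \emph{state} is the triple $(\eps,\theta,\xi)$ at the end of a process. The free energy without its gradient term, the nonviscous stress, the entropy and the internal energy are
\begin{align*}
F&=F_0(\theta)+\frac c2\eps^2+\frac1{2\kappa}(e\eps+P)^2+fV+\frac\alpha2P^2-\beta(\theta-\theta_c)\eps,\\
\Sigma&=c\eps+\frac e\kappa(e\eps+P)+f'V+\frac{\alpha'}2P^2-\beta(\theta-\theta_c),\\
S&=-F_0'(\theta)+\beta\eps+fG,\qquad U=F+\theta S .
\end{align*}
We write $C_V(\theta)=-\theta F_0''(\theta)$. By \eqref{q} we have $\partial F/\partial P=-fq$. Hence every absolutely continuous process with $\theta>0$ satisfies
\begin{equation}\label{gibbs}
U_t-\Sigma\eps_t=\theta S_t-\DD,\qquad \DD=f\int_0^\infty r|\dot\xi_r|\psi(\theta,r,\xi_r)\dd r\ge0 .
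\end{equation}

We shall need the exact coefficient of $\theta_t$ in \eqref{gibbs}. The set of those $r$ for which $|q-\xi_r|=r$ is an interval $[0,r_*]$. Almost everywhere, $\dot\xi_r=q_t$ for $r<r_*$, $\dot\xi_r=0$ for $r>r_*$, and $(q-\xi_r)\dot\xi_r=r|\dot\xi_r|$. Put
\[
b=\int_0^{r_*}\psi(\theta,r,\xi_r)\dd r\ge0,\qquad
d=\int_0^{r_*}(q-\xi_r)(\psi-\theta\psi_\theta)(\theta,r,\xi_r)\dd r .
\]
Differentiation of \eqref{q} and of $U$ gives
\begin{align}
(1+Ab)q_t&=-AP_\theta\theta_t+(B'-A'P)\eps_t,\label{qt}\\
U_t-\Sigma\eps_t&=(C_V+\theta fG_\theta)\theta_t+\theta(\beta+f'G)\eps_t+f(\theta P_\theta-d)q_t=a\theta_t+h\eps_t,\label{Ut}
\end{align}
with the state functions
\begin{equation}\label{ah}
\begin{aligned}
a&=C_V+\theta fG_\theta-\frac{fAP_\theta(\theta P_\theta-d)}{1+Ab},\\
h&=\theta(\beta+f'G)+\frac{f(\theta P_\theta-d)(B'-A'P)}{1+Ab}.
\end{aligned}
\end{equation}
Thus $a$ is the heat capacity at constant strain when $q$ keeps its direction. Immediately after a reversal of $q$ we have $b=d=0$, and the heat capacity is
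\[
a_0=C_V+\theta fG_\theta-\theta fAP_\theta^2 .
\]

\section{Statement of the PDE problem}\label{pde}

Let $Q_t=(0,\ell)\times(0,t)$ and $\WW=\{w\in W^{2,2}(0,\ell):w(0)=0\}$. The norms of $L^s(0,\ell)$ and $L^s(Q_t)$ are denoted by $|\cdot|_s$ and $\|\cdot\|_{s,t}$. The space $W^{2,1}_s$ consists of the functions $z$ with $z,z_t,z_x,z_{xx}\in L^s$. Recall that $W^{2,1}_2(Q_T)$ is embedded in $C([0,T];W^{1,2}(0,\ell))$ and in $C^{1/2,1/4}(\overline Q_T)$.

The displacement $u$, with $\eps=u_x$, and the temperature $\theta$ are to satisfy
\begin{gather}
\ddt\il\rho u_tw\dd x+\il\big(\gamma u_{xx}w_{xx}+(\nu\eps_t+\Sigma)w_x\big)\dd x=0\qquad\forall w\in\WW,\label{P1}\\
U_t-\mu\theta_{xx}=(\nu\eps_t+\Sigma)\eps_t,\qquad \theta_x(0,t)=\theta_x(\ell,t)=0,\label{P2}\\
u(\cdot,0)=u^0,\qquad u_t(\cdot,0)=u^1,\qquad\theta(\cdot,0)=\theta^0.\label{P3}
\end{gather}
By \eqref{gibbs}, this is the system of \cite{km}, whose variational form corresponds to $\theta_c=0$. A \emph{solution} is a pair which satisfies \eqref{P1} in distributions in $t$, \eqref{P2} almost everywhere, \eqref{P3}, and
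\begin{equation}\label{class}
\begin{gathered}
u\in C^1([0,T];L^2(0,\ell)),\quad u(0,t)=0,\quad \eps\in C(\overline Q_T),\quad\eps_t\in L^2(Q_T),\\
\gamma\eps\in W^{2,1}_2(Q_T),\qquad 0\le\theta\in W^{2,1}_2(Q_T).
\end{gathered}
\end{equation}

\begin{hypothesis}\label{h1}
\leavevmode
\begin{itemize}
\item[\rm(i)] $f,\alpha\in W^{2,\infty}(\R)$, $\inf f>0$, $1+\kappa\alpha\ge0$, and $C_V$ is continuous on $[0,\infty)$.
\item[\rm(ii)] $u^0\in\WW$, $u^1,\theta^0\in W^{1,2}(0,\ell)$, $u^1(0)=0$, $\theta^0\ge0$ and $\theta^0\not\equiv0$. If $\gamma>0$, then also $u^0\in W^{3,2}(0,\ell)$ and $u^0_{xx}(0)=u^0_{xx}(\ell)=0$.
\end{itemize}
\end{hypothesis}

\begin{hypothesis}\label{h2}
The density $\psi\ge0$ is Borel measurable and of class $C^2$ in $\theta\ge0$. Moreover:
\begin{itemize}
\item[\rm(i)] There is $\Psi_0$ such that $\int_0^\infty\!\int_\R\psi(\theta,r,v)\dd v\dd r\le\Psi_0$ for all $\theta\ge0$.
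\item[\rm(ii)] For each $L>0$ there are integrable functions $m_L(r)$ and $k_L(r,v)$ such that, if $r+|v|\le L$, then $\psi+|\psi_\theta|\le m_L$ for all $\theta$ and $|\psi_{\theta\theta}|\le k_L$ for $\theta\le L$.
\item[\rm(iii)] There is $a_*>0$ such that $a\ge a_*$ and $a_0\ge a_*$ in every state.
\end{itemize}
\end{hypothesis}

To compare with \cite{km}, we read the integrability assumptions of that paper in the way they are used there: for fixed $\theta$, along memory curves $v=\xi_r$, and with majorants as in (ii). The estimates in \cite[Section 2]{km} then give
\[
|\theta fG_\theta|\le2\delta,\qquad f|P_\theta|\le\delta,\qquad|\theta P_\theta|+|d|\le3\Psi_0,
\]
where $(7+3\Psi_0\sup A)\delta\le c_0/2$. So (iii) holds with $a_*=c_0/2$.

Our hypotheses also allow a saturation polarization that decreases with temperature, which \cite[Hypothesis 2.2\,(ix)]{km} excludes. For example, let $\psi=\exp(-\theta)\psi_0(r,v)$ with $\psi_0\ge0$ bounded and compactly supported. Then $G_\theta\ge-\exp(-\theta)\iint r\psi_0$, and (iii) holds for every sufficiently large constant $C_V$.

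We now list the bounds for the hysteresis terms. Constants $C$ depend only on the data and $T$, and constants $C_R$ may also depend on $R$. Since $|P|\le\Psi_0$, $|q|\le C(1+|\eps|)$ and $V\le\Psi_0\sup_{s\le t}|q(s)|$, every process satisfies
\begin{equation}\label{he1}
|\Sigma(t)|\le C\Big(1+\theta(t)+\sup_{s\le t}|\eps(s)|\Big).
\end{equation}
If $|\eps|\le R$ along a process, the integrations in \eqref{PV} take place in a fixed triangle $r+|v|\le L$. Then $V,P_\theta,V_\theta,G,b$ are bounded and $|d|\le C_R(1+\theta)$. From \eqref{qt} and \eqref{ah} we get
\begin{equation}\label{he2}
|h|\le C_R(1+\theta),\qquad|\Sigma_t|\le C_R(|\eps_t|+|\theta_t|).
\end{equation}
If also $\theta\le R$, then $a,a_0\le C_R$. Theorem \ref{inv} and Hypothesis \ref{h2}\,(ii) give for two such processes
\begin{equation}\label{lip}
\big(|q-\tilde q|+|\Sigma-\tilde\Sigma|+|U-\tilde U|\big)(t)\le C_R\sup_{s\le t}\big(|\eps-\tilde\eps|+|\theta-\tilde\theta|\big)(s).
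\end{equation}
Comparison with a stopped process shows that $q,\Sigma,U$ are absolutely continuous, or H\"older continuous, on each time interval on which $(\eps,\theta)$ is.

\begin{theorem}\label{t1}
Let Hypotheses \ref{h1} and \ref{h2} hold, let $\nu,\gamma\ge0$ with $\nu+\gamma>0$, and let $T>0$. Then \eqref{P1}--\eqref{P3} has a solution such that $\theta>0$ on $[0,\ell]\times(0,T]$.

If $\nu>0$, every solution satisfies for each $t_1\in(0,T)$
\begin{equation}\label{reg}
u_{tt},\ \gamma u_{xxt}\in L^\infty(t_1,T;L^2(0,\ell)),\qquad u_{xtt}\in L^2((0,\ell)\times(t_1,T)).
\end{equation}
One can take $t_1=0$ provided that
\begin{equation}\label{comp}
u^1\in W^{2,2}(0,\ell),\quad\gamma u^0\in W^{4,2}(0,\ell),\quad\gamma u^0_{xxx}=\nu u^1_x+\Sigma(\cdot,0)\ \text{ at }x=\ell.
\end{equation}
\end{theorem}

The equality in \eqref{comp} is the free-end condition at $t=0$. It is not listed in \cite{km}, where the Galerkin basis vanishes at both ends, but it is necessary for \eqref{reg} with $t_1=0$; see Subsection \ref{end}.

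\begin{theorem}\label{t2}
Let $\rho,c,\ell,T>0$, $\kappa=\mu=1$, $e=-1$, $\alpha=\beta=0$, $C_V(\theta)=\max\{1,\theta/2\}$ and $\theta^0\equiv1$. In each of the following cases there are $C^\infty$ functions $f,\psi,u^0,u^1$ which satisfy Hypotheses \ref{h1}, \ref{h2} and the assumptions on these functions in \cite{km}, and have the stated property.
\begin{itemize}
\item[\rm(i)] If $\nu=\gamma=0$, then \eqref{P1}--\eqref{P3} has no solution.
\item[\rm(ii)] If $\nu>0$ and $\gamma>0$, then \eqref{comp} holds and \eqref{P1}--\eqref{P3} has two different solutions with positive temperature.
\end{itemize}
\end{theorem}

\section{Proof of the existence theorem}\label{exi}

In Section \ref{non} we shall restart the evolution at a positive time. We therefore allow a \emph{prehistory}: the pair $(\eps,\theta)$ is prescribed and continuous on $[0,\ell]\times[-1,0]$, it equals $(u^0_x,\theta^0)$ at $t=0$, and the plays start at $t=-1$. A prehistory constant in time gives the original problem. Until Subsection \ref{end} we assume $\min\theta^0>0$.

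\subsection{Approximation by time delay}\label{app}

Fix $R$ larger than all values of $|\eps|$ and $\theta$ in the prehistory, and fix $\theta_*\in(0,\min\theta^0)$. Let $K$ be an upper bound for $a$ over all processes with $|\eps|,\theta\le R$. For $\eta>0$ we solve \eqref{P1} with $\Sigma$ replaced by
\[
\hat\Sigma(x,t)=\Sigma\big(x,\min\{(t-\eta)^+,T_\eta\}\big),
\]
together with the Neumann problem for
\begin{equation}\label{del}
K\theta_t-\mu\theta_{xx}=g(x,t-\eta)
\end{equation}
and the conditions \eqref{P3}. Here $T_\eta$ is the first time $t\ge0$ at which $|\eps|=R$, $\theta=R$ or $\theta=\theta_*$ somewhere, and $T_\eta=T$ if there is none. The function $g$ vanishes for $t\notin(0,T_\eta)$, and on this interval
\[
g=K\theta_t-U_t+(\nu\eps_t+\Sigma)\eps_t=(K-a)\theta_t+\nu\eps_t^2-h\eps_t .
\]
The solution on $[0,n\eta]$ determines both right-hand sides on $[0,(n+1)\eta]$. So the problem is solved by finitely many linear steps, using Lemma \ref{lin}.

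Testing \eqref{del} by $\theta_t$ and using $0\le K-a\le K-a_*$, we obtain
\[
\|\theta_t\|_{2,t}\le C_R\big(1+\nu\|\eps_t\|_{4,t}^2+\|\eps_t\|_{2,t}\big).
\]
If $\nu>0$, the right-hand side is bounded by \eqref{L4}, because $|\hat\Sigma|\le C_R$. If $\nu=0$, then \eqref{L2} and \eqref{he2} give $|\eps_t(t)|_2^2\le C_R(1+\|\eps_t\|_{2,t}^2)$, and Gronwall's lemma applies. In both cases
\begin{equation}\label{esR}
\|\theta\|_{W^{2,1}_2}+\gamma\|\eps\|_{W^{2,1}_2}+\|\eps_t\|_{2,T}+\nu\|p\|_{W^{2,1}_4}\le C_R,\qquad p:=-\int_x^\ell u_t\dd x'.
\end{equation}

Hence the temperatures are equicontinuous, and so are the strains if $\gamma>0$. If $\gamma=0$, then by \eqref{sys}
\begin{equation}\label{and}
\nu(\eps-u^0_x)=\rho\big(p-p(\cdot,0)\big)-\int_0^t\hat\Sigma\dd s .
\end{equation}
The functions $p$ are equicontinuous, so the strains are equicontinuous in $t$. Subtracting \eqref{and} at two points $x,x'$ and using \eqref{lip} and Gronwall's lemma gives equicontinuity in $x$.

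Along a sequence $\eta\to0$, therefore, $\eps$ and $\theta$ converge uniformly and $T_\eta\to T_*>0$. By \eqref{lip}, the functions $\Sigma$ and $U$ stopped at $T_\eta$ converge uniformly, and so does $\hat\Sigma$. If $\nu>0$, then $\eps_t$ converges strongly in $L^4$ by \eqref{L4} applied to differences. The remaining terms pass to the limit weakly. We obtain a solution on $[0,T_*]$ with $|\eps|\le R$ and $\theta_*\le\theta\le R$. If $T_*<T$, one of these bounds is attained at time $T_*$.

The constants above do not depend on $\theta_*$, and the argument applies also with $\eta=0$. This gives the following compactness property.
\begin{itemize}
\item[(C)] Consider a sequence of solutions with the same $u^0,u^1$, with $\theta^0$ bounded in $W^{1,2}$, and with uniformly convergent prehistories. Until $|\eps|$ or $\theta$ reaches $R$, they satisfy \eqref{esR}, and $(\eps,\theta)$ has a common modulus of continuity. If $R$ is never reached, a subsequence converges to a solution, with $(\eps,\theta)$ converging uniformly.
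\end{itemize}

\subsection{Positivity of temperature}

Consider a solution with $|\eps|\le R$ and $0<\theta\le R$. We claim that
\begin{equation}\label{sup}
\tilde a\theta_t-\mu\theta_{xx}\ge-C_R\theta|\eps_t|
\end{equation}
for a measurable function $\tilde a$ with $a_*\le\tilde a\le C_R$. Note that
\[
d\,q_t=|q_t|\int_0^{r_*}r(\psi-\theta\psi_\theta)(\theta,r,\xi_r)\dd r .
\]
Where $d\,q_t<0$, it follows from $\psi\ge0$ that $|d|\le C_R\theta$. Then $|h|\le C_R\theta$, and we take $\tilde a=a$. Where $d\,q_t\ge0$, we drop the term $-fd\,q_t$ in \eqref{Ut}. This gives $U_t-\Sigma\eps_t\le\tilde a\theta_t+\tilde h\eps_t$, where $\tilde a,\tilde h$ are given by \eqref{ah} with $d$ replaced by $0$. Here $\tilde a\ge a_0$ and $|\tilde h|\le C_R\theta$, which proves \eqref{sup}.

The function $z=-\log\theta$ thus satisfies $\tilde az_t-\mu z_{xx}\le C_R|\eps_t|$. By \eqref{esR} and Lemma \ref{par}\,(i), there is $c_R>0$ independent of $\theta_*$ such that
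\begin{equation}\label{pos}
\min\theta(\cdot,t)\ge c_R\min\theta(\cdot,s)\qquad\text{for }0\le s\le t .
\end{equation}
If we choose $\theta_*<c_R\min\theta^0$, the lower cut-off is never reached.

\subsection{Estimates independent of $R$}\label{ind}

We first show that in every state with $\theta>0$
\begin{equation}\label{coer}
U-S\ge a_*(\theta-1-\log\theta)+\frac c4\eps^2-C .
\end{equation}
Continue the process by keeping $\eps$ fixed and moving $\theta$ linearly to $1$. Then $(1-1/\theta)\theta_t\le0$, and \eqref{gibbs} and \eqref{Ut} give
\[
(U-S)_t=(1-1/\theta)a\theta_t-\DD/\theta\le a_*(\theta-1-\log\theta)_t .
\]
At the end of this path, $U-S=F\ge\frac c4\eps^2-C$. This proves \eqref{coer}.

Now consider the solution on $[0,T_*]$, and put $\Lambda=|\theta_x/\theta|_2$ and $y=1+|\theta_x|_2^2$. From \eqref{P2}, \eqref{gibbs} and \eqref{mech} we get
\begin{equation}\label{laws}
\ddt\il\Big(\frac\rho2u_t^2+\frac\gamma2\eps_x^2+U\Big)\dd x=0,\qquad\ddt\il S\dd x\ge\mu\Lambda^2 .
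\end{equation}
Subtracting and using \eqref{coer}, we find
\begin{equation}\label{e1}
|u_t|_2^2+|\eps|_2^2+\gamma|\eps_x|_2^2+|\theta|_1\le C
\end{equation}
and $\int_0^{T_*}\Lambda^2\dd t\le C$. Since $|(\sqrt\theta)_x|_1\le|\theta|_1^{1/2}\Lambda$, we have $|\theta|_\infty\le C(1+\Lambda^2)$. Hence $y\le1+|\theta|_\infty^2\Lambda^2\le C(1+\Lambda^2)^3$. This gives the first of the bounds
\begin{equation}\label{e2}
\int_0^{T_*}y^{1/3}\dd t\le C,\qquad|\theta|_\infty\le Cy^{1/3},\qquad|\theta|_4^4\le Cy ,
\end{equation}
and the other two follow from \eqref{e1} and the Gagliardo--Nirenberg inequality.

Next, $|\eps|\le C$. For $\gamma>0$ this follows from \eqref{e1}. For $\gamma=0$ we use \eqref{and} with $\hat\Sigma=\Sigma$. There $|p|\le C$ and $\int|\theta|_\infty\dd t\le C$, so \eqref{he1} and Gronwall's lemma give the bound. Thus \eqref{he2} holds with a constant independent of $R$.

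Equation \eqref{P2} reads $a\theta_t-\mu\theta_{xx}=\nu\eps_t^2-h\eps_t$. Testing by $\theta_t$ gives
\begin{equation}\label{e3}
a_*|\theta_t|_2^2+\mu y'\le C\il\big(\nu^2\eps_t^4+(1+\theta^2)\eps_t^2\big)\dd x .
\end{equation}

\emph{The case $\nu>0$.} By \eqref{L4} and \eqref{he1}, $\|\eps_t\|_{4,t}\le C(1+\|\theta\|_{4,t})$. Therefore
\[
y(t)\le C\big(1+\|\theta\|_{4,t}^4\big)\le C\Big(1+\int_0^ty\dd s\Big),
\]
and $y\le C$.

\emph{The case $\nu=0$.} Put $N(t)=1+\int_0^ty^{-1/3}|\theta_t|_2^2\dd s$. By \eqref{L2}, \eqref{he2} and Gronwall's lemma, followed by the Cauchy--Schwarz inequality and \eqref{e2},
\[
|\eps_t(t)|_2^2\le C\Big(1+\int_0^t|\theta_t|_2\dd s\Big)^2\le CN(t).
\]
The right-hand side of \eqref{e3} is thus at most $Cy^{2/3}N$. Division by $y^{1/3}$ yields
\[
\Big(a_*N+\frac32\mu y^{2/3}\Big)'\le Cy^{1/3}N .
\]
The first bound in \eqref{e2} and Gronwall's lemma again give $y\le C$.

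In both cases $|\eps|,\theta\le C$. For $R>C$ no cut-off is reached, and $T_*=T$. The constant depends on the initial data only through their norms, a lower bound for $\theta^0$, and the sup-norm of the prehistory.

\subsection{Vanishing initial temperature and regularity}\label{end}

If $\min\theta^0=0$, we add $1/n$ to the temperature in the prehistory and consider the corresponding solutions. By (C), there is $t_0>0$ such that on $[0,t_0]$, uniformly in $n$, we have $|\eps|,\theta,y\le C$ and $\max\theta(\cdot,t)\ge1/C$. On this interval $|\log\theta|_\infty\le C(1+\Lambda)$. Hypothesis \ref{h2}\,(iii) gives $C_V(0)\ge a_*$, so $Y=-\il S\dd x$ satisfies $-C\le Y\le C(1+\Lambda)$. By \eqref{laws},
\[
Y'\le-\mu\Lambda^2\le-C^{-1}\big((Y-C)^+\big)^2 .
\]
Regardless of $Y(0)$, it follows that
\begin{equation}\label{ric}
Y(t)+\mu\int_t^{t_0}\Lambda^2\dd s\le C(1+1/t),\qquad0<t\le t_0 .
\end{equation}
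We can now integrate \eqref{laws} from $t_0$, and \eqref{e1}--\eqref{e2} hold on $[0,T]$ uniformly in $n$. The rest of Subsection \ref{ind} gives $|\eps|,\theta\le C$, and (C) provides a limit solution. For $t_1\in(0,t_0)$, \eqref{ric} gives for each $n$ a time in $(t_1/2,t_1)$ at which $|\log\theta|_\infty\le C(t_1)$. By \eqref{pos}, the limit temperature is positive on $[t_1,T]$.

Finally, let $\nu>0$ and consider any solution of the original problem. Then $\Sigma_t\in L^2(Q_T)$, and $\Sigma(\cdot,0)\in W^{1,2}$ by \eqref{lip}. Under \eqref{comp}, the function $\tau^0=\nu u^1_x+\Sigma(\cdot,0)-\gamma u^0_{xxx}$ belongs to $W^{1,2}$ and vanishes at $\ell$. So we can solve \eqref{sys} in $W^{2,1}_2$ with right-hand side $\Sigma_t$ and initial values $(\tau^0/\rho,u^1_x)$, using only the first equation if $\gamma=0$. Integration in time and uniqueness identify this solution with $(p_t,\eps_t)$. Hence $p_t,\gamma\eps_t\in W^{2,1}_2$, which gives \eqref{reg} with $t_1=0$.

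Without \eqref{comp}, the same argument applies to $(tp,t\eps)$. This pair has zero initial values and right-hand sides $(t\Sigma+\rho p,\eps)$, and we obtain \eqref{reg} for $t_1>0$. Theorem \ref{t1} is proved.

Conversely, if \eqref{reg} holds with $t_1=0$, then $\rho p_t(\cdot,t)$ is bounded in $\{z\in W^{1,2}:z(\ell)=0\}$ and tends to $\tau^0$ in distributions as $t\to0$. So the condition $\tau^0(\ell)=0$ is necessary.

\section{Nonexistence and nonuniqueness}\label{non}

We now prove Theorem \ref{t2}. The function $f$ will be smooth, positive and constant outside a compact set. With the chosen constants,
\[
q=(\eps-P)/f,\qquad\Sigma=(c+1)\eps-P+f'V .
\]

\subsection{The case $\nu=\gamma=0$}

Let $\psi\ge0$ be smooth, even in $v$, independent of $\theta$ and supported in $r+|v|\le1$, with integral $1$. Then $a=a_0=C_V$. If $1\le f\le2$ and $\eps\ge3$, then $q\ge1$, so $P$ and $V$ take their saturation values $P_s$ and $V_s>0$. Choose such an $f$ with $f''=-(c+2)/V_s$ near $\eps=4$. Let $u^1=0$, and let $u^0\in\WW$ be smooth but not analytic at $\ell/2$, with $u^0_x(\ell/2)=4$.

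By continuity of $\eps$, a solution would satisfy $\rho u_{tt}+u_{xx}=0$ near $(\ell/2,0)$. Since $u^1=0$, its even extension in $t$ would satisfy the same elliptic equation and hence be analytic. This contradicts the choice of $u^0$ and proves (i).

\subsection{A material with one memory variable}

From now on $\nu,\gamma>0$. Fix a smooth function $\phi_0$ which equals $0$ on $(-\infty,4]$ and $1$ on $[5,\infty)$, with $\phi_0'>0$ on $(4,5)$. Put $\phi=\delta\phi_0$ with a small $\delta>0$. For $\theta\in[\frac12,\frac32]$ and $M\in\R$ define
\[
\Phi=\tfrac12-(1-\theta\log\theta)\phi(M)+\tilde\Phi(\theta,M),\qquad Z=\sqrt{2\Phi},\qquad\EE=\theta+\Phi-\theta\Phi_\theta .
\]
The smooth correction $\tilde\Phi$ is chosen in Subsection \ref{first}, after $\delta$. It vanishes for $M$ outside a fixed compact subset of $(4,5)$, and $\tilde\Phi=\tilde\Phi_\theta=0$ at $\theta=1$. Its derivatives $\partial_\theta^i\partial_M^k\tilde\Phi$ with $i\le2$, $k\le1$ will be as small as we wish. For $\tilde\Phi=0$ we have $\EE=\theta+\frac12-(1+\theta)\phi$. We may therefore assume
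\begin{equation}\label{sign}
\tfrac12\le\EE_\theta\le2,\quad\EE_M\le-\phi',\quad\EE_{\theta M}\le0,\quad Z_M\le0,\quad Z_\theta\ge\phi/4,\quad\tfrac9{10}\le Z\le1 .
\end{equation}

Take nonnegative $\omega,\zeta_0\in C_c^\infty(\frac12,\frac32)$ with $\int\omega\dd v=\int v\omega\dd v=1$ and $\zeta_0=1$ on $[\frac34,\frac54]$. Put
\begin{align*}
\psi_1(\theta,r,v)&=-\zeta_0(\theta)Z_M(\theta,r+|v|)\,\omega(|v|),\\
\psi(\theta,r,v)&=\psi_1(\theta,r,v)+\Big(\bar\psi(r)-\int_0^\infty\psi_1(\theta,r,v')\dd v'\Big)\omega(|v|-10).
\end{align*}
Here $\bar\psi$ is $\delta$ times a fixed smooth function with compact support, chosen so that the bracket is nonnegative. Let $f(\eps)=\eps-1$ on $[\frac{11}{10},2]$.

The density $\psi\ge0$ is smooth and even in $v$. It has a fixed compact support in $(r,v)$ and depends on $\theta$ only for $\theta\in(\frac12,\frac32)$. The integral $\int_0^\infty\psi\dd v=\bar\psi(r)$ is independent of $\theta$, so $\int_0^v\psi_\theta\dd v'$ has compact support too. Finally, $\psi,\psi_\theta,\psi_{\theta\theta}=O(\delta)$. All the integrals in \cite[Hypothesis 2.2]{km} are thus $O(\delta)$, also along memory curves. We fix $\delta$ so small that this hypothesis and Hypothesis \ref{h2} hold.

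Consider a process along which
\begin{equation}\label{box}
\tfrac{11}{10}<\eps<2,\qquad\tfrac34<\theta<\tfrac54,\qquad2<q<7,
\end{equation}
and let $M(t)=\max_{s\le t}q(s)$. The second term of $\psi$ is never reached. The first is supported in $r\ge5/2$, where $\xi_r=(M-r)^+$. Hence $P=V=1-Z(\theta,M)$, and
\[
q=1+\frac{Z}{\eps-1},\quad fG=-\Phi_\theta,\quad\Sigma=(c+1)\eps,\quad U=\EE+\frac{c+1}2\eps^2+\text{const}.
\]
So \eqref{P1} becomes a linear equation for $u$ alone, and \eqref{P2} becomes
\begin{equation}\label{red}
\EE_\theta(\theta,M)\theta_t+\EE_M(\theta,M)M_t-\theta_{xx}=\nu\eps_t^2 .
\end{equation}
The memory is governed by the \emph{gap}
\begin{equation}\label{gap}
H(\eps,\theta,M):=(M-1)(\eps-1)-Z(\theta,M)=(\eps-1)(M-q)\ge0 .
\end{equation}
The function $M$ is constant while $H>0$, and $0<H_M\le C$.

\subsection{The first solution}\label{first}

We construct a solution whose memory rests, but whose gap closes in a prescribed pattern.

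\emph{Initial data.} Let $M_0:[0,\ell]\to[3,6]$ be smooth, equal to $3$ near $0$ and to $6$ near $\ell$, with $M_0'>0$ wherever $3<M_0<6$. Put $X=M_0^{-1}([\frac72,\frac{11}2])$ and choose a nondegenerate compact interval $I\subset M_0^{-1}((4,5))$. Define $u^0$ by
\[
u^0(0)=0,\qquad u^0_x=1+\frac{Z(1,M_0)}{M_0-1},
\]
so that $q(\cdot,0)=M_0$ and \eqref{box} holds initially. Let $\chi_0\ge0$ be smooth with zero set $I$. Choose a smooth $u^1$ with $u^1(0)=0$, with $\nu u^1_x+(c+1)u^0_x=0$ at $\ell$, and with
\[
u^1_x=(M_0-1)\Big(\frac{\nu Z_\theta(1,M_0)}{1-\phi(M_0)}+\chi_0\Big)^{-1}>0\quad\text{on }X .
\]
These data do not depend on $\tilde\Phi$, and they satisfy \eqref{comp}.

Let $u$ solve \eqref{P1} with $\Sigma=(c+1)\eps$, which is a lower order term in \eqref{sys}. Let $\bar\theta$ solve the Neumann problem
\[
(1-\phi(M_0))\bar\theta_t-\bar\theta_{xx}=\nu\eps_t^2,\qquad\bar\theta(\cdot,0)=1 .
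\]
By local parabolic regularity, $u$ and $\bar\theta$ are smooth in $(0,\ell)\times[0,T]$. On $X\times\{0\}$ we have $\bar\theta_t>0$ and
\begin{equation}\label{chi}
(M_0-1)\eps_t-Z_\theta(1,M_0)\bar\theta_t=\chi:=(u^1_x)^2\chi_0 .
\end{equation}

\emph{The pattern.} Let $J\subset[0,1]$ be a closed dyadic interval of length $2^{-k}$ with left endpoint $\sum_{i=1}^kx_i2^{-i}$, $x_i\in\{0,1\}$. Put
\[
t_J=\sum_{i=1}^kx_i4^{-i},\qquad t_J'=t_J+|J|^2/3,\qquad\BB_J=J\times[t_J,t_J'].
\]
If $J_-$ and $J_+$ are the left and right halves of $J$, then $\BB_{J_\pm}\subset\BB_J$. The box $\BB_{J_+}$ begins a time $|J|^2/6$ after $\BB_{J_-}$ ends.

Let $I_j=[2^{-j},2^{1-j}]$. We call its dyadic subintervals of length $4^{-j}$ \emph{leaves}, and write $J'$ for the middle half of a leaf $J$. Using products of cut-off functions, choose smooth $\Gamma_j\ge0$ supported in the interior of $I_j\times[-4^{-j},2\cdot4^{-j}]$, with $\|\Gamma_j\|_{C^k}\le C_k16^{jk}$, such that for each leaf
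\begin{equation}\label{leaf}
\Gamma_j=1\ \text{ on }J'\times[0,t_J],\qquad\Gamma_j=0\ \text{ on }J\times\{t_J'\}.
\end{equation}
Fix $x_0$ and $n_0\ge2$ with $[x_0,x_0+2^{1-n_0}]\subset I$, and put
\[
\Gamma(x,t)=t\chi(x)+\sum_{n\ge n_0}\sum_{j\ge n}2^{-j^2}\Gamma_j(x-x_0,t-2^{-n}).
\]
The series converges in every $C^k$ and vanishes to infinite order at $t=0$. Terms with different $n$ live in disjoint time intervals. The pattern is repeated so that one copy lies within the existence time of the next step.

\emph{Choice of $\tilde\Phi$.} We want the gap to equal $\Gamma$ near $I$. This means that $\Phi$ should equal
\[
\varphi=\tfrac12\big((M_0-1)(\eps-1)-\Gamma\big)^2
\]
along the solution. By \eqref{chi}, at $t=0$ and near $I$,
\begin{equation}\label{match}
\varphi=\Phi(1,M_0),\qquad\varphi_t=\Phi_\theta(1,M_0)\bar\theta_t>0 .
\end{equation}
Consider the Cauchy problem
\begin{equation}\label{hyp}
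\vartheta_t-\vartheta\Big(\frac{\varphi_t}{\vartheta_t}\Big)_t-\vartheta_{xx}=\nu\eps_t^2,\qquad\vartheta(\cdot,0)=1,\quad\vartheta_t(\cdot,0)=\bar\theta_t(\cdot,0).
\end{equation}
The coefficient of $\vartheta_{tt}$ is $\vartheta\varphi_t/\vartheta_t^2>0$. So \eqref{hyp} is a strictly hyperbolic quasilinear equation with smooth noncharacteristic data. It has a smooth solution near $I\times\{0\}$; see \cite[Chapter V]{ch}.

Let $\zeta(x)$ be a cut-off function equal to $1$ near $I$, with support in a slightly larger interval inside $M_0^{-1}((4,5))$. For small $t$ put
\[
\theta^*=\zeta\vartheta+(1-\zeta)\bar\theta,\qquad\mathcal R=(1-\phi(M_0))\theta^*_t-\theta^*_{xx}-\nu\eps_t^2 .
\]
The residual $\mathcal R$ is smooth, and it vanishes for $t=0$ and for $x\notin\operatorname{supp}\zeta$. Since $\theta^*_t>0$ and $M_0'>0$, we can use $(\theta,M)=(\theta^*(x,t),M_0(x))$ as coordinates for $x$ near $\operatorname{supp}\zeta$ and small $t\ge0$. For $\theta\ge1$ close to $1$, define $\tilde\Phi$ by
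\[
\theta\tilde\Phi_{\theta\theta}=\mathcal R/\theta^*_t,\qquad\tilde\Phi=\tilde\Phi_\theta=0\ \text{ at }\theta=1,
\]
and by zero for the other values of $M$. Extend it smoothly to $\theta<1$, with compact support in $4<M<5$. Then $\tilde\Phi$ is $(\theta-1)^3$ times a smooth function. We multiply it by $\zeta_0(1+(\theta-1)/\eta)$, which makes all the derivatives $\partial^i_\theta\partial^k_M\tilde\Phi$ with $i\le2$, $k\le1$ of order $\eta$. Fixing a small $\eta>0$ completes the definition of $\psi$.

\emph{Verification.} We have $\EE_\theta=1-\theta\Phi_{\theta\theta}=1-\phi-\theta\tilde\Phi_{\theta\theta}$. So on a short interval $[0,T_0]$, $T_0<T$,
\begin{equation}\label{base}
\EE_\theta(\theta^*,M_0)\theta^*_t-\theta^*_{xx}=\nu\eps_t^2,\qquad\theta_t^*>0\ \text{ on }X .
\end{equation}
Near $I$, comparison with \eqref{hyp} gives $(\Phi_\theta(\theta^*,M_0))_t=(\varphi_t/\theta^*_t)_t$. Two integrations using \eqref{match} give $\Phi(\theta^*,M_0)=\varphi$, that is,
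\begin{equation}\label{HG}
H(\eps,\theta^*,M_0)=\Gamma\ge0\qquad\text{for $x$ near }I .
\end{equation}
On the rest of $X$, the function $H(\eps,\theta^*,M_0)$ starts from $0$ with time derivative $\chi$, which is bounded away from zero there. It is thus nonnegative if $T_0$ is small.

Consequently $q=1+Z(\theta^*,M_0)/(\eps-1)$ has running maximum $M_0$ on $X$. For small $T_0$ it satisfies \eqref{box}, and for $x\notin X$ it stays away from $[4,5]$, so that changes of $M$ have no effect. Hence $q$ solves \eqref{q}, and $(u,\theta^*)$ is a solution on $[0,T_0]$. By Section \ref{exi} it can be continued to $[0,T]$.

\subsection{The second solution}

Fix $n\ge n_0$ with $t_0=2^{-n}<T_0$. For small $\sigma>0$ we restart the problem at $t_0$ with the data $u(t_0)$, $u_t(t_0)$, $\theta^*(t_0)+\sigma$. The prehistory is the first solution on $[0,t_0]$, followed by uniform heating by $\sigma$ at fixed strain. Its parametrization is irrelevant by rate independence. Section \ref{exi} gives solutions on $[t_0,T]$ with bounds independent of $\sigma$. We show that their temperatures $\theta$ do not converge to $\theta^*$ as $\sigma\to0$.

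Move the origin to $(x_0,t_0)$. All constants below are independent of $\sigma$ and $j$. By (C) and \eqref{lip}, there is $T_1\in(0,T_0-t_0)$ such that for $t\le T_1$ and small $\sigma$ the following hold: \eqref{box} is satisfied, $M\notin[4,5]$ for $x\notin X$, and $M$ stays in a compact subset of $(4,5)$ for $x\in I$. In particular the displacement is still $u$.

Subtracting \eqref{base} from \eqref{red}, we see that $w=\theta-\theta^*$ satisfies
\begin{align*}
&\EE_\theta(\theta,M)w_t-w_{xx}+\big(\EE_\theta(\theta,M)-\EE_\theta(\theta^*,M)\big)\theta_t^*\\
&\qquad=-\EE_M(\theta,M)M_t+\big(\EE_\theta(\theta^*,M_0)-\EE_\theta(\theta^*,M)\big)\theta^*_t .
\end{align*}
Both terms containing $\theta^*_t$ vanish outside $X$. The one on the left is bounded by $C|w|$. The one on the right is nonnegative by \eqref{sign}, since $M\ge M_0$. The coefficient $\EE_\theta(\theta,M)$ is uniformly H\"older continuous by \eqref{esR} and \eqref{lip}.

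We apply Lemma \ref{par}\,(ii) to $\exp(Ct)w$, reducing $T_1$ if necessary. Since $w(\cdot,0)=\sigma$, Gronwall's lemma for $|w^-(t)|_\infty$ gives $w\ge0$. The same formula then gives, for $0\le s<t\le T_1$ and some $c_1>0$,
\begin{equation}\label{rep}
w(x,t)\ge c_1\int\KK(x,t;x',s)w(x',s)\dd x'+c_1\int_s^t\!\!\int_I\KK(x,t;x',t')M_t(x',t')\dd x'\dd t' .
\end{equation}

\begin{lemma}\label{amp}
Let $m_j$ be the maximum of $w$ over $I_j\times[0,2\cdot4^{-j}]$, and let $\lambda_j=2^{-2j^2}$. There is $j_0$ independent of $\sigma$ such that, for $j\ge j_0$, the inequality $m_{j+1}\ge\lambda_{j+1}$ implies $m_j\ge\lambda_j$.
\end{lemma}

\begin{proof}
Let $j\ge n$ and $2\cdot4^{-j}\le T_1$. Suppose that $m_{j+1}\ge\lambda_{j+1}$ and $m_j<\lambda_j$.

We have $|w_x|_2\le C$. So at some time $s\le4^{-j}/2$ we have $w\ge\lambda_{j+1}/2$ on a subinterval of $I_{j+1}$ of length $\lambda_{j+1}^2/C$. On $\BB_{I_j}$ we have $t\ge4^{-j}$. By \eqref{low}, the first term in \eqref{rep} is there at least
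\[
\underline w:=\lambda_{j+1}^3/C .
\]

For dyadic $J\subset I_j$ put $n_J=|J|^{-1}\iint_{\BB_J}M_t\dd x\dd t$. For $(x,t)\in\BB_{J_+}$, the box $\BB_{J_-}$ contributes at least $c_2n_{J_-}$ to \eqref{rep}, with $c_2>0$, again by \eqref{low}. Define recursively
\[
w_{I_j}=\underline w,\qquad w_{J_-}=w_J,\qquad w_{J_+}=w_J+c_2n_{J_-}.
\]
The boxes that contribute to a given $w_J$ do not overlap. Hence $w\ge w_J$ on $\BB_J$.

Now let $J$ be a leaf and $x\in J'$. Note that $\sigma\le m_j<\lambda_j$. During the initial heating and for $0\le t\le t_J$, \eqref{leaf} and \eqref{HG} give
\[
H(\eps,\theta,M)\ge H(\eps,\theta,M_0)\ge2^{-j^2}-C\lambda_j>0
\]
if $j$ is large. So $M(x,t_J)=M_0(x)$. At time $t_J'$ the gap of the first solution vanishes. By \eqref{sign} and \eqref{gap},
\[
0\le H(\eps,\theta,M)\le C(M-M_0)-w/C
\]
at that time. Integration over $J'$ gives $n_J\ge N_0w_J$ with a constant $N_0>0$.

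Suppose that $n_J\ge N_kw_J$ for all dyadic $J\subset I_j$ of length $2^k4^{-j}$, where $k<j$. For $J$ of twice this length we get
\[
n_J\ge\tfrac12(n_{J_-}+n_{J_+})\ge\tfrac12N_k(2w_J+c_2n_{J_-})\ge N_{k+1}w_J,\qquad N_{k+1}:=N_k+\tfrac12c_2N_k^2 .
\]
The numbers $c_2N_k/2$ tend to infinity, and each is at least the square of the preceding one. So there is $k_0$ such that $c_2N_k/2\ge2^{2^{k-k_0}}$ for $k\ge k_0$. Since $M<7$, the case $k=j$ gives
\[
7\ge n_{I_j}\ge N_j\underline w\ge C^{-1}\,2^{2^{j-k_0}}\,2^{-6(j+1)^2}.
\]
This is impossible for large $j$.
\end{proof}

For each $\sigma>0$ we have $m_j\ge\sigma\ge\lambda_j$ if $j$ is large enough. Downward induction with Lemma \ref{amp} gives $m_{j_0}\ge\lambda_{j_0}$. By (C), the perturbed solutions converge along a sequence $\sigma\to0$ to a solution on $[t_0,T]$, whose temperature is positive by \eqref{pos}. It starts from the values and the memory of the first solution at $t_0$, so it continues $(u,\theta^*)|_{[0,t_0]}$ to a solution on $[0,T]$. Its temperature exceeds $\theta^*$ by at least $\lambda_{j_0}$ at some point. Theorem \ref{t2} is proved.

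\section{Inversion of Preisach operators and linear estimates}\label{aux}

The following theorem is due to Krej\v{c}\'{\i} and Monteiro \cite{km1}. Their bound for $\nabla_{\mathbf u}\Psi$ is stated here as a Lipschitz condition, which is the form in which it is used.

\begin{theorem}\label{inv}
Let $0\le\Psi(\mathbf u,r,v)\le m(r)$ with $m\in L^1(0,\infty)$. Let $\Psi$ be Lipschitz continuous in $\mathbf u\in\R^2$ with a constant $k(r,v)$, where $k\in L^1((0,\infty)\times\R)$. For continuous $\mathbf u$ and $w$, the equation
\[
q(t)+\int_0^\infty\!\!\int_0^{\xi_r(t)}\Psi(\mathbf u(t),r,v)\dd v\dd r=w(t)
\]
has a unique continuous solution. Any two such solutions satisfy
\[
|q-\tilde q|(t)\le\exp(\|m\|_{L^1})\Big(\sup_{s\le t}|w-\tilde w|+\|k\|_{L^1}\sup_{s\le t}|\mathbf u-\tilde{\mathbf u}|\Big).
\]
\end{theorem}

If $|\eps|,\theta\le R$, every solution of \eqref{q} satisfies $|q|\le L:=\sup_{|\eps|\le R}|B|+\Psi_0\sup A$. The same holds if $\psi$ is set to zero for $r+|v|>L$, so this modification does not change the solutions. We apply the theorem to the modified $\Psi=A(\eps)\psi(\theta,r,v)$, with $\mathbf u=(\eps,\theta)$ projected onto $[-R,R]\times[0,R]$.

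\begin{lemma}\label{lin}
Let $\nu+\gamma>0$, let $u^0,u^1$ be as in Hypothesis \ref{h1}, and let $\Sigma\in C(\overline Q_T)$ with $\Sigma_t\in L^2(Q_T)$ be given. Then \eqref{P1} has a unique solution $u$ with these initial data and the regularity in \eqref{class}. It satisfies
\begin{equation}\label{mech}
\ddt\il\Big(\frac\rho2u_t^2+\frac\gamma2\eps_x^2\Big)\dd x+\il(\nu\eps_t+\Sigma)\eps_t\dd x=0 .
\end{equation}
With $p=-\int_x^\ell u_t\dd x'$, we have for $t\le T$
\begin{align}
\|\eps_t\|_{4,t}+\|p\|_{W^{2,1}_4(Q_t)}+\gamma\|\eps\|_{W^{2,1}_4(Q_t)}&\le C(1+\|\Sigma\|_{4,t})&&\text{if }\nu>0,\label{L4}\\
|\eps_t(t)|_2+\|\eps(t)\|_{W^{2,2}}&\le C\Big(1+|\Sigma(0)|_2+\int_0^t|\Sigma_t|_2\dd s\Big)&&\text{if }\nu=0.\label{L2}
\end{align}
The summand $1$ can be omitted for zero initial data.
\end{lemma}

\begin{proof}
Uniqueness follows from the standard energy argument for linear second order evolution equations. For $\nu>0$ we solve
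\begin{equation}\label{sys}
\begin{gathered}
\rho p_t=\nu p_{xx}-\gamma\eps_{xx}+\Sigma,\qquad\eps_t=p_{xx},\\
p_x(0,t)=p(\ell,t)=0,\qquad\gamma\eps_x(0,t)=\gamma\eps_x(\ell,t)=0,
\end{gathered}
\end{equation}
and put $u=\int_0^x\eps\dd x'$. Testing the first equation by $w_x$ and by $\eps_t$ gives \eqref{P1} and \eqref{mech}.

We use Solonnikov's theorem \cite{so}, \cite[Chapter VII]{lsu}. For $s=2,4$, a second order Petrovskii parabolic system whose boundary conditions satisfy the complementing condition has a unique solution in $W^{2,1}_s$, which depends continuously on right-hand sides in $L^s$ and initial values in $W^{2-2/s,s}$. The initial values have to satisfy the Dirichlet conditions, and for $s=4$ also the Neumann conditions. Our data qualify, as $W^{2,2}\subset W^{3/2,4}$.

For $\gamma=0$ the first equation in \eqref{sys} is the heat equation. For $\gamma>0$ the diffusion matrix
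\[
\mathbb A=\begin{pmatrix}\nu/\rho&-\gamma/\rho\\1&0\end{pmatrix}
\]
has positive trace and determinant, so the system is parabolic. For $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$, the decaying solutions of $\lambda z=\mathbb Az''$ on the half-line are $\exp(-\sqrt\lambda\,\mathbb A^{-1/2}x)z_0$. Two Neumann conditions force $z_0=0$. The mixed conditions do so if $(\mathbb A^{-1/2})_{22}\ne0$, or equivalently $(\mathbb A^{1/2})_{11}\ne0$. This holds because $\mathbb A^{1/2}$ is a positive multiple of $\mathbb A+\sqrt{\det\mathbb A}\,\mathrm{Id}$. The complementing condition is thus satisfied, and \eqref{L4} follows.

For $\nu=0$, let $\mathcal A$ be the self-adjoint operator in $L^2$ given by the form $\int(\gamma z_{xx}w_{xx}+zw)\dd x$ on $\WW$. Let $X_s$ be the associated scale of spaces, with norms $|\mathcal A^{s/4}\cdot|_2$. By interpolation, $X_1=\{w\in W^{1,2}:w(0)=0\}$ and $X_3\subset W^{3,2}$. Integration by parts shows that $\mathcal Au^0\in X_{-1}$, that is, $u^0\in X_3$. Equation \eqref{P1} reads $\rho u_{tt}+(\mathcal A-1)u=g$, where $\langle g,w\rangle=-\int\Sigma w_x\dd x$ and $g\in W^{1,1}(0,T;X_{-1})$. One integration by parts in Duhamel's formula gives $u\in C([0,T];X_3)\cap C^1([0,T];X_1)$ and \eqref{L2}. The equation holds in $X_{-1}$, so it can be tested by $u_t$, which gives \eqref{mech}.
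\end{proof}

\begin{lemma}\label{par}
Let $z\in W^{2,1}_2(Q_T)$ satisfy $z_t-kz_{xx}=g$ with homogeneous Neumann conditions, where $k$ is measurable and lies between two positive constants. Extend $z,k,g$ to even $2\ell$-periodic functions of $x$.
\begin{itemize}
\item[\rm(i)] We have $\max z\le\max z(\cdot,0)+C(1+\|g^+\|_{2,T})$, where $C$ depends only on $\ell$, the bounds for $k$ and an upper bound for $T$.
\item[\rm(ii)] If $k$ is H\"older continuous, then
\[
z(x,t)=\int_\R\KK(x,t;x',s)z(x',s)\dd x'+\int_s^t\!\!\int_\R\KK(x,t;x',t')g(x',t')\dd x'\dd t',
\]
where $\KK\ge0$, $\int\KK\dd x'=1$, and
\begin{equation}\label{low}
\KK(x,t;x',s)\ge C^{-1}(t-s)^{-1/2}\quad\text{for }|x-x'|^2\le8(t-s)\le1/C .
\end{equation}
Here $C$ depends only on the bounds and the H\"older exponent and norm of $k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On $(-\ell,2\ell)\times(0,T)$, the function $v=z-\lambda((x-\ell/2)^2+2t\sup k)$ with $\lambda>0$ satisfies $v_t-kv_{xx}\le g$. By Krylov's maximum principle \cite{kr}, $\max v$ exceeds the maximum over the parabolic boundary by at most $C_1\|g^+\|_{2,T}$. By periodicity, the lateral values are at most $\max v-2\lambda\ell^2$. If $2\lambda\ell^2=1+C_1\|g^+\|_{2,T}$, the boundary maximum must therefore be attained at $t=0$, and the assertion follows.

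(ii) Let $\KK$ be the fundamental solution of $\partial_t-k\partial_x^2$; see \cite{iko}. It has a Gaussian upper bound. It differs from the heat kernel with frozen coefficient by $O((t-s)^{\iota-1/2})$ for some $\iota>0$, which gives \eqref{low}. The representation is classical for smooth $z$. It extends to $W^{2,1}_2$ by density, because the periodized kernel is square integrable in $(x',t')$.
\end{proof}

\end{document}
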